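\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\E}{\mathop{\mathsf E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\wb}{\overline}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{The Exact Range of the Perron--Frobenius Theorem for Directed Polymers in a Product Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study directed polymers on $\Z^d$ in the potential $V(x)\omega_n$, where $V$ is bounded and $\omega_n$ are independent signs. Bakhtin and Khanin showed that a sufficiently high peak of $V$ produces a localized positive eigenfunction of the Feynman--Kac cocycle which attracts all nonnegative data.

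We prove that, for arbitrary bounded $V$, this conclusion holds if and only if the Lyapunov exponent exceeds the growth rate at spatial infinity. The attraction is then exponentially fast, and there is a unique Gibbs measure whose paths do not escape ballistically. For finitely supported $V$ we need no hypothesis: there is always exactly one bounded positive eigenfunction. It is localized when the Lyapunov exponent is positive, and otherwise it has a positive limit at infinity. In particular, the model is delocalized at its critical coupling in every dimension $d\ge3$.
\end{abstract}

\section{Introduction}
This paper concerns the polymer model introduced by Bakhtin and Khanin \cite{BK}. Let $\Omega=\{-1,1\}^\Z$ carry the symmetric Bernoulli measure $\Pp$, with expectation $\E$ and shift $(\theta\omega)_n=\omega_{n+1}$. A bounded function $V:\Z^d\to\R$ defines the random potential $V(x)\omega_n$. We put $|x|=|x_1|+\dots+|x_d|$. A {\it path} is a trajectory of the lazy random walk, that is, a sequence in $\Z^d$ with $|\gamma_{j+1}-\gamma_j|\le1$. The weight of a path on the integer interval $[m,n]$ is
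\[
w(\gamma)=(2d+1)^{-(n-m)}\exp\sum_{j=m+1}^n V(\gamma_j)\omega_j .
\]

In \cite{BK} it is assumed that $V(0)=M_0$ and $|V(x)|\le M_1$ for $x\neq0$. A unique localized Gibbs measure is constructed there under the condition
\begin{equation}\label{eq:BK1}
\lambda_0=\tfrac12(M_0-3M_1)-\ln(2d+1)>0 ,
\end{equation}
and a Perron--Frobenius theorem is proved under the stronger condition
\begin{equation}\label{eq:BK2}
M_0>7M_1+4\ln(2d+1).
\end{equation}
Our aim is to find exactly when that theorem holds. For general $V$ the answer is a strict inequality between two Lyapunov exponents. For finitely supported $V$ we also describe what happens when this inequality fails. The delicate case is the critical coupling, where neither a spectral gap nor a small parameter is available.

The inequality in question is the quasi-compactness condition of multiplicative ergodic theory \cite{Th}, and it is natural to expect it to be sufficient. Random Perron--Frobenius and Krein--Rutman theorems under cone or focusing hypotheses are proved in \cite{AGD,MS,LW}, and versions for countable random matrices in \cite{St,MU}. Lian and Wang \cite{LW} show that, for injective cocycles on separable spaces, quasi-compactness is equivalent to the existence of a dominated splitting of some finite dimension. We work directly in $L^\infty$, and our converse assumes only that one orbit converges, at no specified rate. A zero-temperature version of the model with i.i.d.\ $V$ is studied in \cite{BKMV}.

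For $V=\Lambda\delta_0$ the model is a disordered pinning model. In this case localization for all $\Lambda\ne0$ in dimensions one and two goes back to \cite{AS}. Mourrat \cite{Mo} proved that the pinned partition functions are summable in the {\it interior} of the delocalized phase; see also \cite{AZ}. We prove summability at the critical point as well, and we are not aware of an earlier proof of this even for $V=\Lambda\delta_0$. One step is the rare stretch strategy of \cite{BG,GT}. Another is a form of disorder relevance, which for pinning models was established by a different method in \cite{DGLT,GLT}. Our use of moments of order $p<2$ in that step was suggested by the work of Junk and Lacoin \cite{Ju,JL} on polymers with independent space-time disorder.

The results are stated in the rest of this section. Section~\ref{sec:main} contains the basic contraction estimate. It is applied to eigenfunctions in Section~\ref{sec:PF} and to Gibbs measures in Section~\ref{sec:Gibbs}. Section~\ref{sec:crit} treats finitely supported potentials. The proofs of several lemmas are collected in Section~\ref{sec:aux}.

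\subsection{The parabolic model}
Let $Qf(x)=(2d+1)^{-1}\sum_{|y-x|\le1}f(y)$. The Feynman--Kac cocycle on $L^\infty=L^\infty(\Z^d)$ is
\[
T_n=e^{\omega_nV}Q,\qquad T^{m,n}=T_n\cdots T_{m+1},\qquad T^n=T^{0,n}.
\]
Thus $T^{m,n}f(x)$ is the sum of $w(\gamma)f(\gamma_m)$ over paths on $[m,n]$ with $\gamma_n=x$. We write $\|\cdot\|$ for the sup-norm and the corresponding operator norm, and we set
\[
\wb T^{m,n}f=\frac{T^{m,n}f}{\|T^{m,n}f\|},\qquad z_{m,n}=T^{m,n}\delta_0(0),\qquad z_n=z_{0,n}.
\]
A {\it normalized positive eigenfunction} is a random function $u^\omega:\Z^d\to(0,\infty)$ such that almost surely $\|u^\omega\|=1$ and $\wb T^1u^\omega=u^{\theta\omega}$. It is {\it $\lambda$-localized} if $\sup_x e^{\lambda|x|}u^\omega(x)<\infty$ almost surely.

Both $\|T^n\|=\sup_xT^n\ONE(x)$ and
\[
\|T^n\|_{\ess}=\limsup_{|x|\to\infty}T^n\ONE(x)
\]
are submultiplicative. Hence the following limits exist and are infima over $n$:
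\[
\lambda_L=\lim_{n\to\infty}\frac1n\E\ln\|T^n\|,\qquad
\lambda_\infty=\lim_{n\to\infty}\frac1n\E\ln\|T^n\|_{\ess}\le\lambda_L .
\]

\begin{theorem}\label{th:PF}
For every $d$ and every bounded $V$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\lambda_\infty<\lambda_L$;
\item[\rm(b)] there is a normalized positive eigenfunction $u^\omega$ such that almost surely $\sum_xu^\omega(x)<\infty$ and $\|\wb T^n\ONE-u^{\theta^n\omega}\|\to0$.
\end{enumerate}
If they hold, then $u^\omega$ is the only normalized positive eigenfunction, and it is $\lambda$-localized for every $\lambda\in(0,\lambda_L-\lambda_\infty)$. Moreover, there is a nonrandom $\eta>0$ such that almost surely, for every nonnegative nonzero $v\in L^\infty$ and all large $n$,
\[
\|\wb T^nv-u^{\theta^n\omega}\|\le e^{-\eta n},\qquad \|\wb T^{-n,0}v-u^\omega\|\le e^{-\eta n}.
\]
\end{theorem}

The conclusion of \cite[Theorem 1]{BK} implies (b), so (a) is necessary and sufficient for that conclusion. The next theorem gives ways to check (a).

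\begin{theorem}\label{th:criteria}
Let $V$ be bounded.
\begin{enumerate}
\item We have
\[
\lambda_L\ge\tfrac12\sup_{|x-y|=1}|V(x)-V(y)|-\ln(2d+1),\qquad
\lambda_\infty\le\tfrac12\Bigl(\limsup_{|x|\to\infty}V-\liminf_{|x|\to\infty}V\Bigr).
\]
\item If $\max_{|y-x|=1}|V(y)-V(x)|\to0$ as $|x|\to\infty$, then $\lambda_\infty=0$.
\item If $d\le2$ and $V$ is not constant, then $\lambda_L>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In the setting of \cite{BK}, part 1 gives $\lambda_L-\lambda_\infty\ge\lambda_0$, so \eqref{eq:BK2} can be replaced by \eqref{eq:BK1}. By parts 2 and 3, in dimensions one and two the conclusions of Theorem~\ref{th:PF} hold for every nonconstant $V$ that has a limit at infinity, however small $V$ is. For $V=V_0+\Lambda\delta_0$ with $V_0$ fixed, $\lambda_\infty$ does not depend on $\Lambda$, while $\lambda_L$ is convex in $\Lambda$ and tends to infinity with $|\Lambda|$. So (a) fails exactly for $\Lambda$ in a compact, possibly empty, interval.
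\end{remark}

\begin{theorem}\label{th:finite}
Let $V\not\equiv0$ have finite support. In every dimension there is exactly one normalized positive eigenfunction $u^\omega$, and one of the following alternatives holds.
\begin{enumerate}
\item $\lambda_L>0$, and $u^\omega$ has all the properties listed in Theorem~\ref{th:PF}, with $\lambda_\infty=0$.
\item $\lambda_L=0$ and $d\ge3$. Almost surely
\begin{equation}\label{eq:transience}
\sum_{n\ge0}z_n<\infty,
\end{equation}
and $T^{-n,0}\ONE$ converges uniformly to a function $U^\omega$ with $\inf U^\omega>0$ and $\lim_{|x|\to\infty}U^\omega(x)=1$. In this case $u^\omega=U^\omega/\|U^\omega\|$.
\end{enumerate}
If $d\ge3$, there is $\beta_c\in(0,\infty)$ such that the potential $\beta V$ satisfies the first alternative for $\beta>\beta_c$ and the second for $0<\beta\le\beta_c$.
\end{theorem}

\begin{remark}\rm
When $V$ has infinite support and $\lambda_L=\lambda_\infty$, Theorem~\ref{th:PF} rules out a summable attracting eigenfunction. We do not classify the other eigenfunctions in that case. We also do not claim that the decay exponent $\lambda_L-\lambda_\infty$ is optimal.
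\end{remark}

\subsection{Localized Gibbs distributions}
Fix $\omega$. A probability measure $\mu$ on two-sided paths $\alpha$ is a {\it Gibbs measure} if it has the following property for all $m<n$. Given $(\alpha_j)_{j\le m}$ and $(\alpha_j)_{j\ge n}$, the law of $\alpha_{[m,n]}$ is proportional to $w$ on the set of paths from $\alpha_m$ to $\alpha_n$.

\begin{theorem}\label{th:Gibbs}
Suppose $\lambda_\infty<\lambda_L$. There is a nonrandom $s_0>0$ such that, for almost every $\omega$, exactly one Gibbs measure $\mu^\omega$ is concentrated on paths with
\begin{equation}\label{eq:slow}
\liminf_{n\to+\infty}\frac{|\alpha_n|}{n}<s_0\quad\text{and}\quad\liminf_{n\to-\infty}\frac{|\alpha_n|}{|n|}<s_0 .
\end{equation}
For every $\lambda\in(0,\lambda_L-\lambda_\infty)$ there is an almost surely finite $c(\omega)$ such that
\begin{equation}\label{eq:gibbsloc}
\mu^\omega\{\alpha_n=x\}\le c(\theta^n\omega)e^{-2\lambda|x|},\qquad n\in\Z,\ x\in\Z^d.
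\end{equation}
\end{theorem}

\begin{remark}\rm
The uniqueness in \cite{BK} is among measures whose marginals are tight along subsequences, and all such measures satisfy \eqref{eq:slow}. Some restriction on the speed is needed, because the point mass at the path $\alpha_n=(n,0,\dots,0)$ is always a Gibbs measure.
\end{remark}

\section{Main localization lemma: the center vs.\ infinity}\label{sec:main}
Put $M=\|V\|$, $b=M+\ln(2d+1)$ and $B_R=\{x:|x|\le R\}$. Every step of a path has weight at least $e^{-b}$, and $\|T_n\|\le e^M$. Inequalities between operators are understood entrywise. We write $\langle f,g\rangle=\sum_xf(x)g(x)$ and denote transposition by $*$. The letter $C$ stands for nonrandom constants that may change from line to line.

The reflection $\omega'_n=\omega_{-n}$ preserves $\Pp$. Since $Q$ is symmetric,
\begin{equation}\label{eq:reversal}
e^{\omega_mV}\,T^{m,n}(\omega)^*=T^{-n,-m}(\omega')\,e^{\omega_nV}.
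\end{equation}
Given a normalized positive eigenfunction $u$, we use the notation
\[
u_n=u^{\theta^n\omega},\qquad u_n^*=e^{-\omega_nV}u^{(\theta^n\omega)'},\qquad \kappa_{m,n}=\|T^{m,n}u_m\| .
\]
Then $T^{m,n}u_m=\kappa_{m,n}u_n$. By \eqref{eq:reversal}, $(T^{m,n})^*u_n^*$ is a positive multiple of $u_m^*$.

\begin{lemma}\label{lm:LLN}
Let $X_n>0$ be functions of $\omega_1,\dots,\omega_n$. Suppose that changing one sign changes $\ln X_n$ by at most $C$, and that $n^{-1}\E\ln X_n\to\chi\in\R$. Then almost surely
\[
\max_{-N\le m\le n\le N}\bigl|\ln X_{n-m}(\theta^m\omega)-\chi(n-m)\bigr|=o(N).
\]
\end{lemma}
\bpf By the bounded differences inequality, each of these $O(N^2)$ logarithms deviates from its mean by more than $N^{2/3}$ with probability at most $2e^{-N^{1/3}/C}$. Apply the Borel--Cantelli lemma.\epf

Let $\hat T_R^{m,n}$ be the cocycle generated by $\ONE_{B_R^c}T_n$. It sums over the paths that avoid $B_R$ at times $m+1,\dots,n$. Changing one sign multiplies each path weight by a factor in $[e^{-2M},e^{2M}]$. Therefore Lemma~\ref{lm:LLN} applies to $\|T^n\|$, $\|T^n\|_\ess$, $\|\hat T_R^{0,n}\|$ and $z_n$. Denote the last two exponents by $\hat\lambda_R$ and $\lambda_*$; they exist by sub- and supermultiplicativity. Jensen's inequality gives $\E\ln z_n\ge\ln Q^n\delta_0(0)$, so $0\le\lambda_*\le\lambda_L\le M$.

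\begin{lemma}\label{lm:exponents}
We have $\limsup_{R\to\infty}\hat\lambda_R\le\lambda_\infty$ and $\lambda_L=\max\{\lambda_*,\lambda_\infty\}$.
\end{lemma}

The proof is in Section~\ref{sec:aux}. For $f\ge0$ with $T^{m,n}f(0)>0$, put
\[
\Pi^{m,n}f=\frac{T^{m,n}f}{T^{m,n}f(0)} .
\]

\begin{lemma}\label{lm:main}
Suppose $\lambda_\infty<\lambda_L$. There is a nonrandom $\eta_0>0$ such that almost surely
\[
\|\Pi^{m,n}f-\Pi^{m,n}g\|\le\frac{\|f\|}{f(y)}\,\frac{\|g\|}{g(y')}\,e^{2b(|y|+|y'|)-\eta_0(n-m)+o(N)} .
\]
The bound is uniform over $-N\le m\le n\le N$, nonnegative $f,g\in L^\infty$, and $y,y'\in B_{n-m}$ with $f(y),g(y')>0$.
\end{lemma}

\bpf We show that pairs of paths which fail to meet at the origin have a smaller exponent than all pairs. Fix $R$ with $\hat\lambda_R<\lambda_L$. Let $\ell>R$, and abbreviate $T=T^{0,2\ell}$. Call a path on $[0,2\ell]$ {\it good} if it visits $B_R$ during $[1,\ell-R]$ and also during $[\ell+R,2\ell]$. Write $T=\Gc+\Bc$, where $\Gc$ sums over the good paths. Then
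\[
\Bc\le T^{\ell-R,2\ell}\,\hat T_R^{0,\ell-R}+\hat T_R^{\ell+R-1,2\ell}\,T^{0,\ell+R-1}.
\]
Lemma~\ref{lm:LLN} and Fatou's lemma give $\E\ln\|\Bc\|\le\ell(\lambda_L+\hat\lambda_R)+o(\ell)$. We may therefore fix $\ell$ so that
\begin{equation}\label{eq:bad}
\E\ln\bigl(2\|\Bc\|\,\|T\|\bigr)<4\ell\lambda_L .
\end{equation}

For $s\le0$ consider the nonnegative operator
\[
\Kc_s=(T\otimes T-\Gc\otimes\Gc)+e^s\,\Gc\otimes\Gc
\]
on $L^\infty(\Z^d\times\Z^d)$. Let $\Kc_s^{(k)}$ be the product of its shifts over $k$ consecutive blocks of length $2\ell$, and let $\psi(s)=\lim_k k^{-1}\E\ln\|\Kc_s^{(k)}\|$. The norm $\|\Kc_s^{(k)}\|$ is a supremum of polynomials in $e^s$ with nonnegative coefficients. Hence $\psi$ is convex and nondecreasing. Clearly $\psi(0)=4\ell\lambda_L$. Also $\psi(s)\le\E\ln\|\Kc_s\|$ and $T\otimes T-\Gc\otimes\Gc\le\Bc\otimes T+T\otimes\Bc$, so \eqref{eq:bad} gives $\psi(s)<\psi(0)$ for $s$ near $-\infty$. By convexity,
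\begin{equation}\label{eq:strict}
\psi(s)<4\ell\lambda_L\quad\text{for every }s<0.
\end{equation}

Let $\Rc$ be the part of $T$ coming from paths with $\gamma_\ell=0$. This operator has rank one. A good path can be rerouted between its two visits to $B_R$ so that it is at the origin at time $\ell$. So wherever $\Gc$ has a nonzero entry, that entry is at most $e^{2M\ell}$ and the corresponding entry of $\Rc$ is at least $e^{-2b\ell}$. Thus $\Rc\ge\delta\Gc$ with $\delta=e^{-4b\ell}$, and
\[
0\le T\otimes T-\Rc\otimes\Rc\le\Kc_s,\qquad s=\ln(1-\delta^2).
\]
The operator $T\otimes T$ preserves antisymmetric functions, and $\Rc\otimes\Rc$ annihilates them. Consequently, for antisymmetric $F$,
\[
\|(T^n\otimes T^n)F\|\le e^{4M\ell}\,\|\Kc_s^{(\lfloor n/2\ell\rfloor)}\|\,\|F\| .
\]
Lemma~\ref{lm:LLN} applies to $X_n=\|\Kc_s^{(\lfloor n/2\ell\rfloor)}\|$. By \eqref{eq:strict}, its exponent is $2\lambda_L-\eta_0$ with $\eta_0>0$. Taking $F=f\otimes g-g\otimes f$, we obtain, uniformly in $x$,
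\[
|T^{m,n}f(x)\,T^{m,n}g(0)-T^{m,n}g(x)\,T^{m,n}f(0)|\le\|f\|\,\|g\|\,e^{(2\lambda_L-\eta_0)(n-m)+o(N)} .
\]
By Lemma~\ref{lm:exponents}, $\lambda_*=\lambda_L$, and this number is at most $b$. Hence
\[
T^{m,n}f(0)\ge f(y)e^{-b|y|}z_{m+|y|,n}\ge f(y)e^{\lambda_L(n-m)-2b|y|-o(N)},
\]
and the same holds for $g$. Dividing by $T^{m,n}f(0)\,T^{m,n}g(0)$ completes the proof.\epf

\section{Proofs of Theorems~\ref{th:PF} and~\ref{th:criteria}}\label{sec:PF}
\bpf[Proof of Theorem~\ref{th:PF}] Assume (a). Apply Lemma~\ref{lm:main} with $f=\ONE$ and $g=T_{-n}\ONE=e^{\omega_{-n}V}$ to get
\[
\|\Pi^{-n,0}\ONE-\Pi^{-n-1,0}\ONE\|\le e^{-\eta_0n+o(n)} .
\]
So $\Pi^{-n,0}\ONE$ converges in $L^\infty$ to some $U^\omega\ge0$ with $U^\omega(0)=1$, and the error is at most $e^{-\eta_0n+o(n)}$. By continuity, $\Pi^{0,1}U^\omega=U^{\theta\omega}$. Since $U^\omega=\Pi^{-n,0}U^{\theta^{-n}\omega}$, the function $U^\omega$ is positive on $B_n$ for every $n$. Thus $u^\omega=U^\omega/\|U^\omega\|$ is a normalized positive eigenfunction.

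Lemma~\ref{lm:main}, applied to the pair $\ONE,v$ on $[-n,0]$ and to the pair $U^\omega,v$ on $[0,n]$, gives
\[
\|\Pi^{-n,0}v-U^\omega\|+\|\Pi^{0,n}v-U^{\theta^n\omega}\|\le e^{-\eta_0n+o(n)} .
\]
All these functions have norm at least $1$, so normalizing them at most doubles the distances. This proves both attraction statements for any $\eta<\eta_0$.

Let $\tilde u$ be any normalized positive eigenfunction. By Poincar\'e recurrence, $\tilde u_{-n}(0)$ is bounded away from zero along a sequence $n\to\infty$. Along this sequence, Lemma~\ref{lm:main} shows that $\tilde u_0/\tilde u_0(0)=\Pi^{-n,0}\tilde u_{-n}$ tends to $U^\omega$. Hence $\tilde u=u$.

Now let $0<\lambda<\lambda_L-\lambda_\infty$. Choose $R$ with $\hat\lambda_R<\lambda_L-\lambda$ and an integer $J>\lambda/\eta_0$. If $|x|=k+R$, then a path that is at $x$ at time $0$ avoids $B_R$ at times $-k+1,\dots,0$. Taking $n=Jk$ and using Lemma~\ref{lm:LLN}, we find
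\[
U^\omega(x)\le e^{-\eta_0n+o(n)}+\frac{\|\hat T_R^{-k,0}\|\,\|T^{-n,-k}\|}{z_{-n,0}}
\le e^{-\eta_0Jk+o(k)}+e^{(\hat\lambda_R-\lambda_L)k+o(k)} .
\]
So $u$ is $\lambda$-localized. In particular, (b) holds.

Conversely, assume (b), and put $\eps_n=\|\wb T^n\ONE-u_n\|$. The functions $u_n^*$ are summable, and $(T^n)^*u_n^*$ is a multiple of $u_0^*$. Therefore
\begin{equation}\label{eq:conserved}
u_n^*(0)\,T^n\ONE(0)\le\langle u_n^*,T^n\ONE\rangle
=\kappa_{0,n}\langle u_n^*,u_n\rangle\frac{\langle u_0^*,\ONE\rangle}{\langle u_0^*,u_0\rangle}.
\end{equation}
We can choose $K\ge1$ and then $N$ so that the event
\[
E=\Bigl\{u_0(0)\ge\tfrac1K,\ \ u_0^*(0)\ge\tfrac1K,\ \ \langle u_0^*,\ONE\rangle\le K,\ \ \sup_{n\ge N}\eps_n\le\tfrac1{4K^6}\Bigr\}
\]
has positive probability. Suppose that $\omega,\theta^n\omega\in E$ and $n\ge N$. Then \eqref{eq:conserved} gives $T^n\ONE(0)\le K^5\kappa_{0,n}$. Also $T^n\ONE(0)\ge(u_n(0)-\eps_n)\|T^n\|\ge\|T^n\|/(2K)$. Since $u_n$ vanishes at infinity,
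\[
\|T^n\|_\ess\le\eps_n\|T^n\|\le\tfrac12\kappa_{0,n}.
\]
Let $t_0<t_1<\dots$ be the times of every $N$-th visit of the forward orbit of $\omega$ to $E$. By submultiplicativity,
\[
\|T^{t_0,t_k}\|_\ess\le2^{-k}\kappa_{t_0,t_k}\le2^{-k}\|T^{t_0,t_k}\| .
\]
By the ergodic theorem, $t_k/k\to N/\Pp(E)$. Hence $\lambda_\infty\le\lambda_L-N^{-1}\Pp(E)\ln2$, which proves (a).\epf

\bpf[Proof of Theorem~\ref{th:criteria}] 1. Let $x,y$ be neighbors. Consider the path which at each time $j$ occupies whichever of them has the larger value of $\omega_jV$. Its expected log-weight per step is $\frac12|V(x)-V(y)|-\ln(2d+1)$. This gives the first bound. The second bound is $\lambda_\infty\le\E\ln\|T^1\|_\ess$.

2. Under this assumption,
\[
\|T^n\|_\ess=\limsup_{|x|\to\infty}e^{V(x)(\omega_1+\dots+\omega_n)} ,
\]
so $\bigl|\E\ln\|T^n\|_\ess\bigr|\le M\sqrt n$.

3. Let $L(x,y)=\exp\E\ln T^2\delta_x(y)$, with $L(x,y)=0$ if $|x-y|>2$. Explicitly,
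\[
L(x,y)=\Bigl(\sum_{x'}Q(x,x')Q(x',y)e^{V(x')}\Bigr)^{1/2}\Bigl(\sum_{x'}Q(x,x')Q(x',y)e^{-V(x')}\Bigr)^{1/2}.
\]
By Cauchy--Schwarz, $L\ge Q^2$. Since $V$ is not constant, there is $x_0$ with $L(x_0,x_0)>Q^2(x_0,x_0)$. The chain $Q^2$ is recurrent, so the total $L$-weight of first-return loops at $x_0$ exceeds $1$. By the renewal equation, $L^n(x_0,x_0)$ grows exponentially. Finally, the geometric mean $X\mapsto\exp\E\ln X$ is multiplicative and superadditive. Hence $\E\ln T^{2n}\delta_{x_0}(x_0)\ge\ln L^n(x_0,x_0)$, and $\lambda_L>0$.\epf

\section{Proof of Theorem~\ref{th:finite}}\label{sec:crit}
By Theorem~\ref{th:criteria}, $\lambda_\infty=0$. If $\lambda_L>0$, which is always so for $d\le2$, then Theorem~\ref{th:PF} applies. For the rest of this section let $d\ge3$. Fix a ball $S=B_r$ containing the support of $V$, and put $\Fc_n=\sigma(\omega_1,\dots,\omega_n)$.

We first prove \eqref{eq:transience}, using four lemmas. The proofs of Lemmas~\ref{lm:walk}, \ref{lm:rare} and~\ref{lm:annealed} are in Section~\ref{sec:aux}. Let $q_j(s,x)$ be the probability that the lazy walk started at $s$ is outside $S$ at times $1,\dots,j$ and is at $x$ at time $j$.

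\begin{lemma}\label{lm:walk}
There is $K_0$ such that $z_{m,n}\ge(n-m+1)^{-K_0}$ for all $\omega$ and all $m\le n$. There is also a point $y$ such that $\sup_xq_j(s,x)\le Cq_j(s,y)$ for all $s\in S$ and all large $j$.
\end{lemma}

\begin{lemma}\label{lm:rare}
If $\lambda_L=0$, then $\sup_nz_n<\infty$ almost surely.
\end{lemma}

The next lemma converts the growth of a moment into summability.

\begin{lemma}\label{lm:drift}
Suppose $\E z_\ell^p>1$ for some $p>0$ and $\ell\ge1$. Let $I=\{j,j+\ell,j+2\ell,\dots\}$ with $j\ge0$, and let $\sigma$ be a stopping time with values in $I\cup\{\infty\}$. For $t>0$ put $\tau=\inf\{n\in I:\ n\ge\sigma,\ z_n\ge t\}$. Then
\[
\E\sum_{n\in I,\ \sigma\le n<\tau}z_n^p\le C\,t^p\,\Pp\{\sigma<\infty\},
\]
where $C$ does not depend on $t$ or $\sigma$.
\end{lemma}
\bpf Write $\E z_\ell^p=1+\delta$ and $Y_n=\min\{z_n,e^{M\ell}t\}^p$. We have $z_{n+\ell}\ge z_nz_{n,n+\ell}$. The factor $z_{n,n+\ell}$ is independent of $\Fc_n$ and is at most $e^{M\ell}$. So on $\{z_n<t\}$,
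\[
\E[Y_{n+\ell}-Y_n\mid\Fc_n]\ge\delta z_n^p .
\]
Multiply by $\ONE_{\{\sigma\le n<\tau\}}$, take expectations, and sum over an initial segment of $I$. The sum on the left telescopes, and $0\le Y_n\le e^{pM\ell}t^p$.\epf

\begin{lemma}\label{lm:annealed}
Suppose that $\E z_n\le1$ for all $n$ and that $\sum_n\E z_n=\infty$. Then $\E z_\ell^2>1$ for some $\ell$. Moreover, there is an $(\Fc_n)$-martingale $W_n$ with $W_0=1$ and
\begin{equation}\label{eq:W}
z_n\le W_n\le C\sum_{k=0}^n\frac{z_{k+r}}{\sqrt{n-k+1}} .
\end{equation}
\end{lemma}

\bpf[Proof of \eqref{eq:transience}] Assume $\lambda_L=0$. If $\sum_n\E z_n<\infty$, there is nothing to prove.

Suppose next that $\E z_\ell>1$ for some $\ell$. Apply Lemma~\ref{lm:drift} with $p=1$ and $\sigma=j$, for each $j<\ell$. It shows that $\sum_nz_n<\infty$ almost surely on $\{\sup_n z_n<t\}$. Since $t$ is arbitrary, \eqref{eq:transience} follows from Lemma~\ref{lm:rare}.

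In the remaining case Lemma~\ref{lm:annealed} applies. By continuity in $p$, there is $p\in(1,2)$ with $\E z_\ell^p>1$. We claim that
\begin{equation}\label{eq:levels}
\E\sum_{n\ge0}z_n^p\,\ONE_{\{W_n<t\}}\le Ct^p,\qquad t>0.
\end{equation}
It suffices to treat one residue class $I$ modulo $\ell$. Put $\tau_0=0$. Let $\sigma_i$ be the first $n\ge\tau_{i-1}$ in $I$ with $W_n<t$, and let $\tau_i$ be the first $n\ge\sigma_i$ in $I$ with $z_n\ge2t$. Every $n\in I$ with $W_n<t$ lies in some interval $[\sigma_i,\tau_i)$. Since $W\ge z$, the maximal inequality for nonnegative martingales gives
\[
\Pp\{\sigma_{i+1}<\infty\}\le\Pp\{\tau_i<\infty\}\le\tfrac12\Pp\{\sigma_i<\infty\}.
\]
Summing the bound of Lemma~\ref{lm:drift} over $i$ proves \eqref{eq:levels}.

Fix $\eps\in(0,2-p)$. For every integer $J$, applying \eqref{eq:levels} at dyadic levels gives
\[
\E\sum_nz_n^pW_n^{\eps-p}\ONE_{\{W_n<2^J\}}\le C\sum_{j\le J}2^{j\eps}<\infty .
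\]
As $\sup_nW_n<\infty$, we conclude that $\Xi=\sum_nz_n^pW_n^{\eps-p}$ is almost surely finite.

Put $G_N=\sum_{n\le N}z_n$ and $\nu=(p-\eps)/(p-1)$. Our choice of $\eps$ makes $\nu>2$, so the sequence $(j+1)^{-1/2}$ belongs to $\ell^\nu$. By \eqref{eq:W} and Young's inequality, $(\sum_{n\le N}W_n^\nu)^{1/\nu}\le CG_{N+r}$. H\"older's inequality now gives
\[
G_N\le\Xi^{1/p}\Bigl(\sum_{n\le N}W_n^\nu\Bigr)^{(p-1)/p}\le C\,\Xi^{1/p}\Bigl(G_N+r\sup_nW_n\Bigr)^{1-\eps/p}.
\]
Hence $G_N$ is almost surely bounded.\epf

\begin{remark}\rm
The proofs of Lemmas~\ref{lm:rare} and~\ref{lm:drift} use only supermultiplicativity, independence, a polynomial lower bound and an exponential upper bound. They therefore apply to the usual pinning model with bounded i.i.d.\ charges and a renewal law bounded below by a negative power. The pinned partition functions of that model are thus summable at the quenched critical point whenever it differs from the annealed one.
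\end{remark}

\bpf[End of the proof of Theorem~\ref{th:finite}] Assume $\lambda_L=0$, and let $\Gamma_m=\sum_{k\ge0}T^{m-k,m}\ONE_S$. We have $T^{m-k,m}\ONE_S(x)\le Ce^{b|x|}z_{m-k-r,m+|x|}$. By \eqref{eq:transience}, \eqref{eq:reversal} and stationarity, almost surely $\Gamma_m(x)<\infty$ for all $m$ and $x$. Splitting paths at their last visit to $S$ gives
\[
\Gamma_0(x)=\sum_{j\ge0}\sum_{s\in S}\Gamma_{-j}(s)\,q_j(s,x).
\]
Since $\Gamma_0(y)<\infty$, Lemma~\ref{lm:walk} shows that this series converges uniformly in $x$. Its terms have finite support, so $\Gamma_0$ vanishes at infinity. The series defining $\Gamma_0$ has nonnegative terms, so it too converges uniformly.

Telescoping gives the Duhamel formula
\begin{equation}\label{eq:duhamel}
T^{-n,0}v=Q^nv+\sum_{k=0}^{n-1}T^{-k,0}\bigl[(e^{\omega_{-k}V}-1)\,Q^{n-k}v\bigr].
\end{equation}
Its $k$-th term is at most $C\|v\|\,T^{-k,0}\ONE_S$ in absolute value. Hence $T^{-n,0}\ONE$ converges uniformly to
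\[
U^\omega=\ONE+\sum_{k\ge0}T^{-k,0}(e^{\omega_{-k}V}-1).
\]
This function tends to $1$ at infinity and satisfies $T^1U^\omega=U^{\theta\omega}$. The expected number of visits of the lazy walk to $S$ is bounded uniformly in the starting point, so Jensen's inequality gives $U^\omega\ge e^{-C}$. Thus $U^\omega/\|U^\omega\|$ is a normalized positive eigenfunction.

Let $u$ be any normalized positive eigenfunction. The random variable $\ln\kappa_{0,1}$ is bounded, and
\[
z_{-n,0}\,u_{-n}(0)\le\kappa_{-n,0}\le\|T^{-n,0}\| .
\]
Poincar\'e recurrence and the ergodic theorem then give $\E\ln\kappa_{0,1}=0$. Atkinson's theorem \cite{At} states that, over an ergodic system, the Birkhoff sums of an integrable function with zero mean almost surely have $0$ as a limit point. So the functions $v_n=u_{-n}/\kappa_{-n,0}$ satisfy $\|v_n\|\le2$ along a subsequence. Passing to a further subsequence, we may assume that $Q^nv_n(0)$ has a limit $c$.

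For fixed $k$ and $x$, the measures $Q^{n-k}\delta_x$ and $Q^n\delta_0$ approach each other in total variation. Hence $Q^{n-k}v_n(x)\to c$ along our subsequence. Since $u_0=T^{-n,0}v_n$, dominated convergence in \eqref{eq:duhamel} gives $u_0=cU^\omega$. This proves uniqueness.

Finally, consider the potentials $\beta V$. As a function of $\beta\in\R$, the exponent $\lambda_L$ is finite, convex and nonnegative. It vanishes at $\beta=0$, and it is positive for large $\beta$ by Theorem~\ref{th:criteria}. The number of visits of the lazy walk to $S$ has a geometric tail, so $\E z_n$ is bounded when $\cosh(\beta M)$ is close to $1$. In that case $\lambda_*=0$, and $\lambda_L=0$ by Lemma~\ref{lm:exponents}. So the zero set of $\lambda_L$ in $[0,\infty)$ is a closed interval $[0,\beta_c]$ with $0<\beta_c<\infty$.\epf

\section{Proof of Theorem~\ref{th:Gibbs}}\label{sec:Gibbs}
Let $u$ be the eigenfunction of Theorem~\ref{th:PF}. For a path $\gamma$ on $[m,n]$, put
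\[
\Psi_\gamma(f,g)=\frac{f(\gamma_m)\,w(\gamma)\,g(\gamma_n)}{\langle g,T^{m,n}f\rangle}.
\]
This expression does not change when $f$ or $g$ is multiplied by a positive number. The eigenfunction relations for $u$ and $u^*$ show that the distributions
\[
\mu^\omega\{\alpha_{[m,n]}=\gamma\}=\Psi_\gamma(u_m,u_n^*)
\]
are consistent, and they clearly define a Gibbs measure. Its marginal at time $n$ is $u_nu_n^*/\langle u_n,u_n^*\rangle$, which gives \eqref{eq:gibbsloc}. By recurrence, $c(\theta^n\omega)$ is bounded along subsequences in both time directions. So both lower limits in \eqref{eq:slow} vanish $\mu^\omega$-almost surely.

For uniqueness, put $s_0=\min\{1,\eta_0/(2b)\}$. Fix $\omega$ such that Lemma~\ref{lm:main} and the construction of Section~\ref{sec:PF} are valid for all shifts of $\omega$ and $\omega'$. Let $\mu$ be a Gibbs measure satisfying \eqref{eq:slow}, and let $\gamma$ be a path on $[-l,l]$. For $m<-l$ and $n>l$, let $\Tc_{m,n}$ be generated by the $\alpha_j$ with $j\le m$ or $j\ge n$. Then
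\[
\mu\{\alpha_{[-l,l]}=\gamma\mid\Tc_{m,n}\}=\Psi_\gamma\bigl(T^{m,-l}\delta_{\alpha_m},\,(T^{l,n})^*\delta_{\alpha_n}\bigr).
\]
For fixed $m$ this is a backward martingale in $n$, so it converges $\mu$-almost surely. We identify the limit along a subsequence on which $|\alpha_n|/n$ has a limit smaller than $s_0$. By \eqref{eq:reversal} and Lemma~\ref{lm:main} for $\omega'$, suitable multiples of $(T^{l,n})^*\delta_{\alpha_n}$ converge uniformly to $u_l^*$ along this subsequence. The first argument of $\Psi_\gamma$ has finite support, so
\[
\mu\Bigl\{\alpha_{[-l,l]}=\gamma\Bigm|\bigcap_n\Tc_{m,n}\Bigr\}=\Psi_\gamma(T^{m,-l}\delta_{\alpha_m},u_l^*).
\]
This is in turn a backward martingale as $m\to-\infty$. Along a subsequence on which $|\alpha_m|/|m|$ has a limit smaller than $s_0$, Lemma~\ref{lm:main} shows that multiples of $T^{m,-l}\delta_{\alpha_m}$ converge uniformly to $u_{-l}$. Since $u_l^*$ is summable, the limit of the martingale is $\Psi_\gamma(u_{-l},u_l^*)$. Taking expectations, we obtain $\mu=\mu^\omega$.\epf

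\section{Proofs of auxiliary lemmas}\label{sec:aux}
\bpf[Proof of Lemma~\ref{lm:exponents}] For every $n\ge1$,
\[
\hat\lambda_R\le\frac1n\E\ln\sup_{|x|>R}T^n\ONE(x).
\]
Letting $R\to\infty$ and then $n\to\infty$ proves the first claim. Next, split paths at their first and last visits to $B_R$:
\[
T^n=\hat T_R^{0,n}+\sum_{1\le s\le t\le n}\hat T_R^{t,n}\,\ONE_{B_R}T^{s,t}\ONE_{B_R}\,T_s\,\hat T_R^{0,s-1}.
\]
Joining the endpoints to the origin in $R$ steps gives
\[
\|\ONE_{B_R}T^{s,t}\ONE_{B_R}\|\le|B_R|\,e^{2bR}z_{s-R,t+R}.
\]
By Lemma~\ref{lm:LLN}, $\lambda_L\le\max\{\lambda_*,\hat\lambda_R\}$ for every $R$. So $\lambda_L\le\max\{\lambda_*,\lambda_\infty\}$, and the opposite inequality is obvious.\epf

\bpf[Proof of Lemma~\ref{lm:walk}] For $j\ge1$ the local limit theorem gives $Q^j(x,x')\le Cj^{-d/2}$ and $Q^j(x,x)\ge j^{-d/2}/C$. A loop of length $j$ at $y$ that meets $S$ does so in its first half or in its second half. By reversibility, the total probability of such loops is at most $Cj^{-d/2}$ times the probability that the walk from $y$ ever hits $S$. By transience, we can therefore fix $y\notin S$ with
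\[
q_j(y,y)\ge j^{-d/2}/C,\qquad j\ge1.
\]
The bound on $z_{m,n}$ follows by going from $0$ to $y$, making such a loop, and returning. For bounded $n-m$ one simply stays at $0$. Constant factors are absorbed by increasing $K_0$.

If $s\in S$ has no neighbor outside $S$, then $q_j(s,\cdot)=0$ for $j\ge1$. Otherwise $s$ can be joined to $y$ through the complement of $S$, which is connected. Then $q_j(s,y)\ge j^{-d/2}/C$ for large $j$, while $q_j(s,x)\le Cj^{-d/2}$ for all $x$.\epf

\bpf[Proof of Lemma~\ref{lm:rare}] Suppose that $\Pp\{\sup_nz_n=\infty\}>p>0$. Fix $t>p^{-K_0}$, and choose $N$ with $\Pp\{\max_{1\le n\le N}z_n\ge t\}\ge p$. Restarting $k$ times at the first moment of success and using supermultiplicativity, we get
\[
\Pp\Bigl\{\max_{1\le n\le kN}z_n\ge t^k\Bigr\}\ge p^k .
\]
So there is $\ell\le kN$ for which $\rho=\Pp\{z_\ell\ge t^k\}$ is at least $p^k/(kN)$.

Let $\sigma$ be the first $i\ge1$ with $z_{(i-1)\ell,i\ell}\ge t^k$. It is geometric with mean $1/\rho$. By Lemma~\ref{lm:walk}, $z_{\sigma\ell}\ge t^k(\sigma\ell)^{-K_0}$. Jensen's inequality gives
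\[
\E\ln z_{\sigma\ell}\ge k\ln t-K_0\ln(\ell/\rho)\ge k\ln(tp^{K_0})-2K_0\ln(kN),
\]
which is positive for large $k$. Repeating this construction produces i.i.d.\ time intervals of finite mean length, on each of which $\ln z$ has positive mean. By supermultiplicativity and the law of large numbers, $\lambda_*>0$. This contradicts $\lambda_L=0$.\epf

\bpf[Proof of Lemma~\ref{lm:annealed}] Write $T_n=A+\omega_nH$, where $A=(\cosh V)Q$ and $H=(\sinh V)Q$. Put $a_n=\E z_n=A^n(0,0)$.

{\it The martingale.} Let $h(x)$ be the sum of $\E w(\gamma)$ over all paths that start from $x$ at time $0$ and are stopped at their first visit to the origin at a positive time. The series $\sum_na_ns^n$ converges for $s<1$ and diverges for $s=1$, so the renewal equation gives $h(0)=1$. Decomposing by the first step, we obtain
\begin{equation}\label{eq:harmonic}
h=Q(h\cosh V).
\end{equation}
In particular, $h$ is finite and positive everywhere. By \eqref{eq:harmonic}, $W_n=\langle h,T^n\delta_0\rangle$ is a martingale with $W_0=1$ and $W_n\ge z_n$.

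Decomposing at the first visit to $S$ shows that $h(x)$ is at most a constant times the probability that the lazy walk from $x$ visits $S$. Hence
\[
\|Q^jh\|\le C\sum_{i\ge j}(i+1)^{-d/2}\le C(j+1)^{-1/2}.
\]
Decomposing at the last visit to $S$, we get
\[
W_n\le\sum_{k=0}^n\sum_{s\in S}T^k\delta_0(s)\,Q^{n-k}h(s).
\]
Since $T^k\delta_0(s)\le e^{br}z_{k+r}$, this proves \eqref{eq:W}.

Taking expectations in \eqref{eq:W} and averaging over $n\le N$ gives $\sum_{k\le N+r}a_k\ge\sqrt N/C$. The partial sums of a square-summable sequence are $o(\sqrt N)$, so
\begin{equation}\label{eq:notl2}
\sum_na_n^2=\infty .
\end{equation}

{\it A ratio limit.} By \eqref{eq:harmonic}, $\pi(x,y)=A(y,x)h(y)/h(x)$ is a stochastic matrix. It is irreducible and reversible with respect to $\mathfrak m=h^2\cosh V$. It is recurrent because $\pi^n(0,0)=a_n$, and $\pi(x,x)\ge1/(2d+1)$ for all $x$. A theorem of Kingman and Orey \cite{KO} states that an irreducible recurrent chain with $\inf_x\pi(x,x)>0$ and invariant measure $\mathfrak m$ satisfies $\pi^n(x,y)/\pi^n(0,0)\to\mathfrak m(y)/\mathfrak m(0)$. In our notation,
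\begin{equation}\label{eq:ratio}
\frac{A^n(y,x)}{a_n}\to g(y)h(x),\qquad g=\frac{h\cosh V}{\cosh V(0)} .
\end{equation}

{\it The second moment.} The quantity $\langle h,Hg\rangle$ may vanish when $V$ changes sign, so we use $D=HAH$ in place of $H$. All nonzero entries of $D$ are indexed by points of $B_{r+1}$. Put $f=h\sinh V$. By \eqref{eq:harmonic}, $Hg=f/\cosh V(0)$, and so
\[
\rho:=\langle h,Dg\rangle=\frac{\langle Qf,(\cosh V)Qf\rangle}{\cosh V(0)}>0 .
\]
Indeed, $f$ is nonzero and has finite support, so $Qf\neq0$, as the Fourier transform shows.

For $s>0$, let $\mathcal C(s)$ be the set of functions $v$ with $|v-sg|\le\eps s$ on $B_{r+1}$. We fix $\eps\le1/2$ so small that $\langle h,Dv\rangle\ge\rho s/2$ for all $v\in\mathcal C(s)$. By \eqref{eq:ratio}, there is $n_*\ge1$ such that for all $n\ge n_*$,
\[
A^n\delta_0\in\mathcal C(a_n),\qquad A^nDv\in\mathcal C\bigl(a_n\langle h,Dv\rangle\bigr)\quad\text{whenever }v\in\mathcal C(s).
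\]
Note that $g(0)=1$. By induction, for $n_0,\dots,n_k\ge n_*$,
\begin{equation}\label{eq:coefficient}
A^{n_k}DA^{n_{k-1}}\cdots DA^{n_0}\delta_0(0)\ge\frac12\Bigl(\frac\rho2\Bigr)^k\prod_{i=0}^ka_{n_i}.
\end{equation}

Now expand $z_n=(A+\omega_nH)\cdots(A+\omega_1H)\delta_0(0)$ in the orthonormal system $\prod_{j\in J}\omega_j$, $J\subset[1,n]$. The left side of \eqref{eq:coefficient} is a coefficient in this expansion for $n=3k+\sum_in_i$. Different tuples $(n_0,\dots,n_k)$ correspond to different pairs $(n,J)$. By \eqref{eq:notl2}, we can choose $n^*$ so that $\Sigma=\sum_{n=n_*}^{n^*}a_n^2$ is at least $8/\rho^2$. Parseval's identity then gives, for every $k$,
\[
\sum_{n\le(k+1)(n^*+3)}\E z_n^2\ge\frac14\Bigl(\frac{\rho^2}4\Bigr)^k\Sigma^{k+1}\ge\frac{\Sigma}{4}\,2^k .
\]
The number of terms on the left is linear in $k$, so $\E z_n^2$ is unbounded.\epf

\begin{thebibliography}{BKMV23}

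\bibitem[AGD94]{AGD} L.~Arnold, V.~M. Gundlach, and L.~Demetrius. Evolutionary formalism for products of positive random matrices. {\it Ann. Appl. Probab.} 4 (1994), 859--901.

\bibitem[AS06]{AS} K.~S. Alexander and V.~Sidoravicius. Pinning of polymers and interfaces by random potentials. {\it Ann. Appl. Probab.} 16 (2006), 636--669.

\bibitem[Atk76]{At} G.~Atkinson. Recurrence of co-cycles and random walks. {\it J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem[AZ12]{AZ} K.~S. Alexander and N.~Zygouras. Path properties of the disordered pinning model in the delocalized regime. arXiv:1210.1862.

\bibitem[BG04]{BG} T.~Bodineau and G.~Giacomin. On the localization transition of random copolymers near selective interfaces. {\it J. Stat. Phys.} 117 (2004), 801--818.

\bibitem[BK10]{BK} Y.~Bakhtin and K.~Khanin. Localization and Perron--Frobenius theory for directed polymers. {\it Mosc. Math. J.} 10 (2010), 667--686. arXiv:0909.2293.

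\bibitem[BKMV23]{BKMV} Y.~Bakhtin, K.~Khanin, A.~M\'esz\'aros, and J.~Voltz. Last passage percolation in a product-type random environment. arXiv:2310.08379.

\bibitem[DGLT09]{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin, and F.~L. Toninelli. Fractional moment bounds and disorder relevance for pinning models. {\it Comm. Math. Phys.} 287 (2009), 867--887.

\bibitem[GLT10]{GLT} G.~Giacomin, H.~Lacoin, and F.~L. Toninelli. Marginal relevance of disorder for pinning models. {\it Comm. Pure Appl. Math.} 63 (2010), 233--265.

\bibitem[GT06]{GT} G.~Giacomin and F.~L. Toninelli. Smoothing effect of quenched disorder on polymer depinning transitions. {\it Comm. Math. Phys.} 266 (2006), 1--16.

\bibitem[JL24]{JL} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem[Jun22]{Ju} S.~Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

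\bibitem[KO64]{KO} J.~F.~C. Kingman and S.~Orey. Ratio limit theorems for Markov chains. {\it Proc. Amer. Math. Soc.} 15 (1964), 907--910.

\bibitem[LW15]{LW} Z.~Lian and Y.~Wang. On random linear dynamical systems in a Banach space. I. Multiplicative ergodic theorem and Krein--Rutman type theorems. arXiv:1507.00427.

\bibitem[Mou10]{Mo} J.-C. Mourrat. On the delocalized phase of the random pinning model. arXiv:1010.4671.

\bibitem[MS12]{MS} J.~Mierczy\'nski and W.~Shen. Principal Lyapunov exponents and principal Floquet spaces of positive random dynamical systems. I. General theory. arXiv:1209.3475.

\bibitem[MU15]{MU} V.~Mayer and M.~Urba\'nski. Countable alphabet random subshifts of finite type with weakly positive transfer operator. arXiv:1505.05645.

\bibitem[Sta09]{St} M.~Stadlbauer. On random topological Markov chains with big images and preimages. arXiv:0904.4630.

\bibitem[Thi87]{Th} P.~Thieullen. Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 49--97.

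\end{thebibliography}
\end{document}
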